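\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem*{MainTheorem}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\LDM}{\mathcal{DM}}
\newcommand{\bDM}{\mathbf{DM}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\cKb}{\mathcal{K}^{\mathrm{b}}}
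\newcommand{\Cb}{\mathbf{C}^{\mathrm{b}}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sm}{\mathrm{Sm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Levine's motivic comparison theorem\\ via modules over algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The triangulated tensor categories of motives of Levine and of Voevodsky are equivalent. This is due to Levine \cite{Lev} in characteristic zero. Over any perfect field it is due to Ivorra \cite{Ivo}, with rational coefficients or for the integral subcategories generated by smooth projective schemes. We give a shorter proof of these results. The comparison functor is obtained, as a contravariant tensor functor with integral coefficients, by extension of scalars along the cycle class map.
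\end{abstract}

\section*{Introduction}

Levine's category of motives $\LDM(F)$ over a field $F$ is cohomological. It is defined in \cite{Lev} by a presentation, whose generators include a morphism for each algebraic cycle and an infinite tower of homotopies. Voevodsky's category $DM_{gm}(F)$ is homological and is built from finite correspondences \cite{Voe}. Levine compared the two in characteristic zero \cite[Part I, Ch.~VI, 2.5.5]{Lev}, and Ivorra \cite{Ivo} extended the comparison to perfect fields. In both works most of the effort goes into the construction of a tensor functor. In this paper we construct one which sends all of Levine's homotopies to zero.

The paper has two parts. Part \ref{PartI} compares our method with the earlier one and states the facts we use about each category. None of these facts relates one category to the other. Part \ref{PartII} contains the proof. In section \ref{SecFun} we construct a triangulated tensor functor
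\[
\LDM(F)\xrightarrow{\Psi}DM_{gm}(F)^{\op}
\]
and show that it preserves motivic cohomology. In section \ref{SecCom} we compose it with duality and obtain, as theorem \ref{Main}, the main result of \cite{Ivo}.

\begin{MainTheorem}
Let $F$ be a perfect field. Put $A=\Z$ if $\mathrm{char}(F)=0$ and $A=\Q$ otherwise. There is an equivalence of triangulated tensor categories
\[
\LDM(F,A)\xrightarrow{\Upsilon}DM_{gm}(F,A)
\]
with $\Upsilon(\Z_X(n))\simeq M(X)^*(n)$ for all smooth quasi-projective $X$ and all $n\in\Z$, where $M(X)^*$ is the dual of $M(X)$. In every characteristic $\Upsilon$ is compatible with an equivalence of integral triangulated tensor categories
\[
\LDM(F)^{\pr}\xrightarrow{\Upsilon}DM_{gm}(F)^{\pr}.
\]
\end{MainTheorem}

\subsection*{Convention and notation}

The field $F$ is perfect and $\Sm_F$ is the category of smooth quasi-projective $F$-schemes. We write $\cZ^n_W(X)$ for the group of codimension $n$ cycles on $X$ with support in a closed subset $W$. The superscript $\pr$ denotes the thick subcategory generated by all Tate twists of motives of smooth projective schemes; it is a tensor subcategory. The categories with coefficients in $A$ are obtained by tensoring the groups of morphisms with $A$ and taking the pseudo-abelian hull.

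The word \emph{tensor} means symmetric monoidal. We use stable $\infty$-categories \cite{HA}, and the formal facts we need are stated in the appendix. Mapping spectra are written $\map$, and complexes of abelian groups are regarded as spectra. A spectrum is \emph{discrete} if its homotopy is concentrated in degree zero, and we then identify it with an abelian group.

\part{}\label{PartI}

\section{The method of Levine and Ivorra}

The earlier proofs aim directly at the covariant functor $\Z_X(n)\mapsto M(X)^*(n)$. They start from a functorial complex representing $\underline{\Hom}(M(X),\Z(n))$, which is made of equidimensional cycles in \cite{Lev} and comes from a Godement resolution with transfers in \cite{Ivo}. The product on the latter is commutative only up to homotopy, so Levine's category has to be replaced by a variant which records the higher homotopies. The images of the generators are then chosen by induction. The resulting functor is only lax monoidal and is defined only on effective motives, and two further variants of Levine's category are used on the way to a tensor functor. Its effect on motivic cohomology is computed with relative Chow groups.

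We avoid these steps by three changes.
\begin{enumerate}
\item We send $\Z_X(n)$ contravariantly to $M(X)(-n)$. No internal Hom has to be represented, and the K\"unneth morphisms become isomorphisms at once.
\item We pass through the free modules over the commutative algebra of cycles. With a suitable indexing category these modules form an \emph{ordinary} additive category (lemma \ref{LemFree}). This is the key point: the identities which Levine imposes up to homotopy hold there strictly.
\item The functor so obtained induces on Bloch's complex the map which forgets supports. This map is a quasi-isomorphism by the symmetry of a double complex (lemma \ref{LemSym}).
\end{enumerate}

Several ideas are borrowed. The use of supports and semi-purity to rigidify cycle classes goes back to Bloch \cite{BloC} and is central in \cite{Lev,Ivo}. The deduction of full faithfulness from duality is Levine's. Motives are described as modules over a cycle algebra or a ring spectrum in \cite{KM,RO}. Lemma \ref{LemSym}, which we prove directly, is an instance of Levine's results on the homotopy coniveau tower \cite{LevC}. The geometric theorems we quote are those on which \cite{Ivo} also rests: the computation of motivic cohomology by Bloch's complex in each category, cancellation, Gysin maps and duality, and the theorems of Hironaka and de Jong.

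\section{Overview of Levine's triangulated motives}\label{SecLev}

We follow \cite[Part I, Ch.~I]{Lev}, where all twists $n\in\Z$ are present from the start. In \cite{Ivo} the Tate motive is inverted at the end, which gives the same category \cite[Part I, Ch.~VI, 2.5.4]{Lev}.

\subsection*{Step 1: Cycles in good position}

An object of $\cL(F)$ is a pair $(X,f)$, where $f:X'\to X$ is a morphism in $\Sm_F$ which admits a smooth section. A morphism $(Y,g)\to(X,f)$ is a morphism $p:Y\to X$ such that $pg=fq$ for some flat $q:Y'\to X'$. Let $\cZ^n(X)_f$ be the group of codimension $n$ cycles on $X$ whose support has inverse image of codimension $\geq n$ in $X'$. Pull-back of cycles makes it a presheaf on $\cL(F)$. We omit $f$ when it is the identity.

\subsection*{Step 2: K\"unneth morphisms}

The additive tensor category without unit $\cA_2$ is generated by objects $\Z_X(n)_f$, contravariant in $(X,f)\in\cL(F)$, and morphisms
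\[
\boxtimes:\Z_X(n)_f\otimes\Z_Y(m)_g\to\Z_{X\times Y}(n+m)_{f\times g}.
\]
It is universal for the following conditions: finite disjoint unions go to direct sums, and $\boxtimes$ is natural, associative and commutative. We put $\one=\Z_{\Spec F}(0)$.

\subsection*{Step 3: Cycle classes and homotopies}

One takes the coproduct of $\cA_2$ with a DG tensor category without unit $\mathbb{E}$, generated by an object $\e$. All we need about $\mathbb{E}$ is that it has a DG tensor functor to the complexes over any additive tensor category, sending $\e$ to the unit \cite[Part II, Ch.~II, 3.1.13]{Lev}. The DG tensor category $\cA_5$ is obtained from this coproduct by freely adjoining the following morphisms.
\begin{itemize}
\item[(i)] For $0\neq\alpha\in\cZ^n(X)_f$, a closed morphism $[\alpha]:\e\to\Z_X(n)_f$ of degree $2n$. One puts $[0]=0$, and $[1]:\e\to\one$ is given by the cycle $\Spec F$.
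\item[(ii)] Morphisms whose differentials are
\begin{gather*}
p^*\circ[\alpha]-[p^*\alpha],\qquad [a\alpha+b\beta]-a[\alpha]-b[\beta]\quad(a,b\in\Z),\\
\boxtimes\circ([\alpha]\otimes[\beta])-\boxtimes\circ([\alpha\times\beta]\otimes[1]),\qquad
\boxtimes\circ([\alpha]\otimes[\beta])-\boxtimes\circ([1]\otimes[\alpha\times\beta]).
\end{gather*}
\item[(iii)] By induction on $r\geq1$ and $k\geq 1$, a morphism $h_u$ with $dh_u=u$ for every closed $u:\e^{\otimes k}\to\Z_X(n)_f$ of degree $2n-r$.
\end{itemize}
The finite sums of tensor products of objects $\e^{\otimes a}\otimes\Z_X(n)_f$, $a\geq0$, form a full subcategory $\cA_\mot$. The homotopy category of its bounded twisted complexes is denoted by $\Kb_\mot(F)$.

\subsection*{Step 4: Relations}

For $W$ closed in $X$ with complement $U$, let $\Z_{X,W}(n)_f$ be the cone of $\Z_X(n)_f\to\Z_U(n)_{f|U}$ shifted by $-1$. A cycle $\alpha\in\cZ^n(X)_f$ with support in $W$, together with the first homotopy in (ii), defines $[\alpha]_W:\e\to\Z_{X,W}(n)_f[2n]$. The category $\LDM(F)$ is the pseudo-abelian hull of the triangulated tensor category obtained from $\Kb_\mot(F)$ by inverting the morphisms below. Its unit is $\one$.
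\begin{enumerate}
\item \emph{Homotopy.} The map $p^*:\Z_{Y,\hat Y}(n)_g\to\Z_{X,\hat X}(n)_f$, whenever $p:(X,f)\to(Y,g)$ is a closed immersion of codimension one, $\hat X=X\times_Y\hat Y$ is smooth, and $\hat X\subset\hat Y$ is isomorphic to $\hat X\times0\subset\hat X\times\Aff^1$.
\item \emph{Excision.} The restriction $\Z_{X,W}(n)_f\to\Z_{V,W}(n)_{f|V}$ to an open $V\supset W$.
\item \emph{K\"unneth isomorphism.} The morphisms $\boxtimes$.
\item \emph{Gysin isomorphism.} Let $p:(P,g)\to(X,f)$ be smooth, with a section $X\subset P$ of pure codimension $d$ whose cycle lies in $\cZ^d(P)_g$. Let $\gamma$ be the diagonal of $P$, and $\rho$ the map (e) which omits $\gamma$. With $\lambda=\boxtimes\circ([X]_X\otimes p^*)$, one inverts
\begin{multline*}
\begin{pmatrix}\lambda&-\rho\\0&\gamma^*\end{pmatrix}:
\e\otimes\Z_X(n-d)_f[-2d]\oplus\Z_{P\times P,X\times P}(n)_{g\times g\amalg\gamma}\\
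\longrightarrow\Z_{P\times P,X\times P}(n)_{g\times g}\oplus\Z_{P,X}(n)_g.
\end{multline*}
\item \emph{Moving lemma.} The map $\Z_X(n)_{f\amalg g}\to\Z_X(n)_f$ induced by $\id_X$.
\item \emph{Unit.} The map $[1]\otimes\id:\e\otimes\one\to\one\otimes\one$.
\end{enumerate}
By (c), (e) and (f), the $\Z_X(n)$ generate $\LDM(F)$ as a thick subcategory. By (b) and induction on the size of an affine cover, connected affine $X$ suffice.

\subsection*{Motivic cohomology}

For $\Gamma\in\Kb_\mot(F)$ put
\[
h(\Gamma)=\colim_a\Hom_{\Kb_\mot(F)}(\e^{\otimes a}\otimes\one,\Gamma).
\]
The transition maps are induced by $\boxtimes\circ([1]\otimes\id):\e\otimes\one\to\one$. This morphism is invertible in $\LDM(F)$, so there is a natural map $h(\Gamma)\to\Hom_{\LDM(F)}(\one,\Gamma)$.

Let $\delta^p$ be the map to $\Delta^p$ from the disjoint union of all its faces. For $\Gamma=\Z_X(n)[2n]$, let $\Gamma_N$ be the complex with $\Z_{X\times\Delta^p}(n)_{\id\times\delta^p}[2n]$ in degree $-p$ for $0\leq p\leq N$, the differential being the alternating sum of the face maps. In $\LDM(F)$ the $p+1$ face maps out of degree $-p$ are one and the same isomorphism, by (a) and (e). Hence $\Gamma\to\Gamma_N$ is invertible there for even $N$. Levine's computation of motivic cohomology reads as follows.
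\begin{itemize}
\item[(L1)] \cite[Part I, Ch.~I, 3.3.5]{Lev} The group $h(\Z_X(n)_f[j])$ is zero for $j\neq2n$. For $j=2n$ it is identified with $\cZ^n(X)_f$ by $\alpha\mapsto\boxtimes\circ([\alpha]\otimes\id_\one)$.
\item[(L2)] \cite[Part I, Ch.~II, 2.3.6, 3.3.10 and \S3.6]{Lev} For $\Gamma=\Z_X(n)[2n]$ and $j\in\Z$, the map
\[
\colim_Nh(\Gamma_N[j])\to\colim_N\Hom_{\LDM(F)}(\one,\Gamma_N[j])=\Hom_{\LDM(F)}(\one,\Gamma[j])
\]
is bijective.\footnote{By (L1) the source is $\mathrm{CH}^n(X,-j)$, and this is Levine's cycle class map. Levine writes it with a complex $\Gamma'_N$ having one summand for each face of $\Delta^N$, and inverts a map $\Gamma\to\Gamma'_N$. Our inclusion factors as $\Gamma\to\Gamma'_N\to\Gamma_N$, where the second arrow is the sum map by which he passes to Bloch's complex. So the two descriptions agree.}
\end{itemize}

\subsection*{Duality}

\begin{itemize}
\item[(L3)] \cite[Part I, Ch.~III, \S2]{Lev} For $Z\subset X$ smooth and closed of pure codimension $c$, one has $\Z_{X,Z}(n)\simeq\Z_Z(n-c)[-2c]$. Projective morphisms have push-forwards, which satisfy the projection formula and transversal base change. In particular $q_*q^*=r$ for $q$ finite \'etale of degree $r$.\footnote{Over a connected base $U$, the map $q_*q^*$ is multiplication by $q_*1\in\mathrm{CH}^0(U)=\Z$. This integer may be computed on a cover which splits $q$.}
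\item[(L4)] \cite[Part I, Ch.~IV, \S1.4]{Lev} For $X$ smooth projective of pure dimension $d$, the object $\Z_X(n)$ is dualizable, with dual $\Z_X(d-n)[2d]$.
\end{itemize}
The following consequence is standard; compare \cite[Appendix B]{HK}.

\begin{lemma}\label{LemGen}
For $A$ as in the main result, the $\Z_X(n)$ with $X$ smooth projective generate $\LDM(F,A)$ as a thick subcategory.
\end{lemma}

\begin{proof}
Call $X\in\Sm_F$ good if all $\Z_X(n)$ lie in the subcategory so generated. Let $X$ be connected and assume that schemes of smaller dimension are good. Since $F$ is perfect, the complement of a dense open $U\subset X$ has a smooth stratification. By (L3), $X$ is good if and only if $U$ is. Apply \cite{Hir} in characteristic zero, and \cite[Theorem 4.1]{dJ} otherwise, to a projective closure of $X$. We obtain a dense open $U\subset X$ and a finite \'etale cover $V\to U$ of degree invertible in $A$, with $V$ a dense open of a smooth projective scheme. Then $V$ is good by the same argument, and $\Z_U(n)$ is a direct summand of $\Z_V(n)$ by (L3).
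\end{proof}

\section{Overview of Voevodsky's triangulated motives}\label{SecVoe}

Let $\bDM$ be the presentable stable tensor $\infty$-category of Tate spectra of complexes of Nisnevich sheaves with transfers over $F$, with unit $\Z$. The thick subcategory of its homotopy category generated by the $M(X)(n)$ is $DM_{gm}(F)$ \cite[11.1.13]{CD}.

Consider pairs $(X,W)$ with $W$ closed in $X\in\Sm_F$. A morphism $(Y,V)\to(X,W)$ is a map $p:Y\to X$ with $p^{-1}(W)\subset V$, and the tensor product of pairs is $(X\times Y,W\times V)$. The motive $M_W(X)$ of the pointed sheaf $X/(X\setminus W)$ is a tensor functor from pairs to $\bDM$.

The object $\Z\{1\}=M_0(\Aff^1)\simeq\Z(1)[2]$ is invertible, and the symmetry of its tensor square is the identity \cite[2.1.5]{Voe}. As $\map(\Z,\Z)=\Z$ is discrete, the invertible objects of $\bDM$ form an ordinary tensor groupoid. Therefore $\Z\{1\}$ extends to a tensor functor $n\mapsto\Z\{n\}\simeq\Z(n)[2n]$ on the discrete tensor category $(\Z,+)$. For $n\geq0$ this gives isomorphisms
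\[
\tau_n:M_0(\Aff^n)\to\Z\{n\},\qquad\tau_n\otimes\tau_m=\tau_{n+m}.
\]
We put $H_W(X,n)=\map(M_W(X),\Z\{n\})$ and omit $W$ when $W=X$. We write $z^n(X,*)$ for Bloch's complex and $z^n(X,*)_f$ for its subcomplex $\cZ^n(X\times\Delta^*)_{f\times\delta^*}$. We use the following facts.
\begin{itemize}
\item[(V1)] Motives satisfy homotopy invariance, Mayer--Vietoris and \'etale excision. For $Z\subset X$ smooth and closed of pure codimension $c$ there is an isomorphism $M_Z(X)\simeq M(Z)\{c\}$, natural for morphisms transversal to $Z$ \cite{Voe}, \cite[\S1]{Deg}.
\item[(V2)] For $n<0$ one has $H_W(X,n)=0$. For $n\geq0$, $H_W(X,n)$ is naturally the Zariski hypercohomology with support in $W$ of $C_*z_{\mathrm{equi}}(\Aff^n,0)$ \cite{Voe,VoeH,VoeC}. The inclusion of this complex in $z^n(-\times\Aff^n,*)$ is a quasi-isomorphism of complexes of Zariski sheaves on $X$ \cite{FS}, \cite[19.8]{MVW}.
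\item[(V3)] Bloch's complex is homotopy invariant. The hypercohomology of $z^n(-,*)$ with support in $W$ is computed by the subcomplex of $z^n(X,*)$ of cycles supported on $W\times\Delta^*$ \cite{BloA,BloB}. For affine $X$ the inclusion $z^n(X,*)_f\subset z^n(X,*)$ is a quasi-isomorphism \cite[Part I, Ch.~II, \S3.5]{Lev}.
\end{itemize}

\part{}\label{PartII}

\section{The motivic tensor functor}\label{SecFun}

The aim of this section is a triangulated tensor functor $\Psi:\LDM(F)\to DM_{gm}(F)^{\op}$ with two properties.
\begin{enumerate}
\item It sends $\Z_X(n)_f$ to $M(X)(-n)$.
\item It is bijective on morphisms with source $\one$.
\end{enumerate}
Coefficients are integral throughout.

\subsection{Cycle class maps}

For $n\geq0$ the maps
\[
C_*z_{\mathrm{equi}}(\Aff^n,0)(X)\longrightarrow z^n(X\times\Aff^n,*)_{f\times\id}\longleftarrow z^n(X,*)_f
\]
are natural in $(X,f)\in\cL(F)$. By (V2) and (V3) they are Zariski local quasi-isomorphisms. We obtain an equivalence
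\begin{equation}\label{EqBloch}
H_W(X,n)\simeq\mathsf{R}\Gamma_W\big(X_{\mathrm{Zar}},z^n(-,*)_f\big),
\end{equation}
natural in $(X,f)$ and $W$. The next lemma is classical.

\begin{lemma}\label{LemCl}
\begin{enumerate}
\item If $W$ has codimension $\geq n$, then $H_W(X,n)$ is discrete. For such pairs there are isomorphisms $\cl:\cZ^n_W(X)\to H_W(X,n)$, compatible with pull-backs and external products, with $\cl(\Spec F)=\id_\Z$.
\item If $p:P\to X$ is smooth with a section of pure codimension $d$, the following composite, whose first arrow is the diagonal, is an isomorphism:
\[
M_X(P)\longrightarrow M_X(P)\otimes M(P)\xrightarrow{\cl(X)\otimes M(p)}\Z\{d\}\otimes M(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n<0$ both sides vanish, so let $n\geq0$. The codimension $n$ cycles supported on $W\times\Delta^*$ form the constant simplicial group $\cZ^n_W(X)$. Suppose that $f^{-1}(W)$ has codimension $\geq n$. By (V3), the inclusion of $\cZ^n_W(X)$ in degree zero is then an equivalence onto the right side of (\ref{EqBloch}). Taking $f=\id$ defines $\cl$, and taking $f=\id\amalg p$ shows that $\cl$ commutes with $p^*$.

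The class of the origin and $\tau_n$ both generate $H_0(\Aff^n,n)\simeq\Z$. We multiply (\ref{EqBloch}) by a sign depending only on $n$ so that they agree. Now let $W\subset X$ and $V\subset Y$ be integral of codimensions $n$ and $m$. An equality in $\cZ^{n+m}_{W\times V}(X\times Y)$ may be checked after shrinking $X$ and $Y$ around the generic points of $W$ and $V$. So we may assume that $W$ and $V$ are the zero schemes of maps $u:X\to\Aff^n$ and $v:Y\to\Aff^m$. Then
\[
\cl(W\times V)=(u\times v)^*\tau_{n+m}=u^*\tau_n\otimes v^*\tau_m=\cl(W)\otimes\cl(V).
\]

(b) By Mayer--Vietoris the question is local on $X$. So we may assume that a neighbourhood of the section has an \'etale $X$-morphism to $\Aff^d\times X$ for which the section is the inverse image of $0\times X$. Excision and (a) reduce us to $P=\Aff^d\times X$, where the composite is $\tau_d\otimes\id$.
\end{proof}

\begin{lemma}\label{LemSym}
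Let $X\in\Sm_F$ be affine. Let $W$ run over the closed subsets of $X\times\Delta^p$ which meet all faces in codimension $\geq n$. The map which forgets supports,
\[
\colim_WH_W(X\times\Delta^p,n)\longrightarrow H(X\times\Delta^p,n),
\]
becomes an equivalence after geometric realization in $p$.
\end{lemma}

\begin{proof}
We may assume $n\geq0$. Consider the double complex
\[
D_{pq}=\cZ^n(X\times\Delta^p\times\Delta^q)_{\id\times\delta^p\times\delta^q}.
\]
As $X\times\Delta^p$ is affine, (\ref{EqBloch}) and (V3) identify our map with the inclusion $D_{p0}\to D_{p*}$, naturally in $p$. So we must show that $D_{*0}\to\Tot D$ is a quasi-isomorphism. By the symmetry $D_{pq}\simeq D_{qp}$ it suffices to treat $D_{0*}\to\Tot D$. This is the map $H(X,n)\to|H(X\times\Delta^\bullet,n)|$, which is an equivalence by homotopy invariance.
\end{proof}

\subsection{The algebra of cycles and its free modules}

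We record conditions of good position by numerical functions. Unlike the maps $f$ of $\cL(F)$, these can be subtracted from one another.

\begin{definition}
An object of $\cS$ is a triple $s=(X,\varphi,n)$, where $X\in\Sm_F$, $n\in\Z$, and $\varphi$ is any integer valued function on the points of the scheme $X$ such that
\[
0\leq\varphi(x)\leq\codim_Xx.
\]
A morphism $(Y,\psi,n)\to(X,\varphi,n)$ is a map $p:Y\to X$ with $\varphi p\leq\psi$. There are no morphisms between triples with different $n$. The tensor product is
\[
(X,\varphi,n)\otimes(Y,\psi,m)=(X\times Y,\ \varphi\,\pr_1+\psi\,\pr_2,\ n+m).
\]
A closed subset $W\subset X$ is \emph{admissible} for $s$ if $\varphi\geq n$ on $W$. We let $\cZ(s)$ be the group of codimension $n$ cycles with admissible support.
\end{definition}

The tensor product is well defined because a point of $X\times Y$ above $x$ and $y$ has codimension at least $\codim x+\codim y$. Admissible subsets have codimension $\geq n$. They are stable under finite unions, inverse images and products.

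Let $\cP(\cS)$ be the $\infty$-category of presheaves of spectra on $\cS$, with the Day tensor product and the Yoneda functor $y$ (appendix \ref{AppDay}).

\begin{lemma}\label{LemFree}
If $E\in\cP(\cS)$ has discrete values, so has $E\otimes y(s)$ for every $s\in\cS$.
\end{lemma}

\begin{proof}
Let $s=(X,\varphi,n)$ and $t=(Y,\psi,m)$. For each $b:Y\to X$ with $\varphi b\leq\psi$, the triple $t_b=(Y,\psi-\varphi b,m-n)$ is an object of $\cS$. For $u=(U,\theta,m-n)$, a morphism $t\to u\otimes s$ is a pair of maps $a:Y\to U$, $b:Y\to X$ with $\theta a\leq\psi-\varphi b$. Since $\theta\geq0$, this forces $\varphi b\leq\psi$. Hence
\[
\Hom_\cS(t,u\otimes s)=\coprod_b\Hom_\cS(t_b,u),
\]
naturally in $u\in\cS$. It follows that $(E\otimes y(s))(t)\simeq\bigoplus_bE(t_b)$, because both sides preserve colimits in $E$ and they agree naturally on the $y(u)$.
\end{proof}

Let $M:\cS\to\bDM$ be the tensor functor $(X,\varphi,n)\mapsto M(X)\{-n\}$, and let $M_!$ be its colimit preserving extension to $\cP(\cS)$.

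\begin{lemma}\label{LemAlg}
The presheaf $\cZ$, with the external product of cycles, underlies a commutative algebra $R$ in $\cP(\cS)$. There is a morphism of commutative algebras $\varepsilon:M_!R\to\Z$ whose adjoint is the map which forgets supports,
\begin{equation}\label{EqForget}
R(s)=\colim_{W\text{ admissible}}H_W(X,n)\longrightarrow H(X,n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cS^+$ be the tensor category of pairs $(s,W)$ with $W$ admissible for $s$. Its morphisms are those of $\cS$ which are also morphisms of pairs. We have tensor functors
\[
\pi:\cS^+\to\cS,\quad(s,W)\mapsto s,\qquad M^+:\cS^+\to\bDM,\quad(s,W)\mapsto M_W(X)\{-n\},
\]
and the maps $M(X)\to M_W(X)$ form a tensor transformation $M\pi\to M^+$. By appendix \ref{AppDay}, the presheaf $R^+=\map(M^+(-),\Z)$ and its left Kan extension $R=\pi_!R^+$ are commutative algebras, and we have morphisms of commutative algebras
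\[
\varepsilon:M_!\pi_!R^+\longrightarrow M^+_!R^+\longrightarrow\Z.
\]

The value $R(s)$ is the colimit of the $R^+(t,V)$ over all $(t,V)$ and all $p:s\to t$. The terms with $p=\id_s$ are cofinal, since $(p,V)\mapsto(\id_s,p^{-1}V)$ is left adjoint to their inclusion in the indexing category. So $R(s)$ is the filtered colimit in (\ref{EqForget}), and $\varepsilon$ has the stated adjoint by construction. Lemma \ref{LemCl}(a) identifies $R$ with $\cZ$. It also identifies the products, because the unit $R^+\to\pi^*R$ is a morphism of algebras.
\end{proof}

Let $\sB$ be the \emph{opposite} of the full subcategory of $R$-modules formed by the finite sums of free modules $B(s)=R\otimes y(s)$. The spectra
\[
\map_R(B(t),B(s))=(R\otimes y(s))(t)
\]
are discrete by lemma \ref{LemFree}. Hence $\sB$ is an ordinary additive tensor category. Its unit is $R$, the functor $B:\cS^{\op}\to\sB$ is a tensor functor, and
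\begin{equation}\label{EqHomB}
\Hom_\sB(R,B(s))=\cZ(s).
\end{equation}
Under (\ref{EqHomB}), composition with $B(p)$ is the pull-back of cycles, and the tensor product of morphisms is the external product of cycles.

Extension of scalars along $\varepsilon$, that is $N\mapsto M_!N\otimes_{M_!R}\Z$, is an additive tensor functor $\sB\to\bDM^{\op}$. By appendix \ref{AppKb} it extends to an exact functor on bounded complexes,
\[
\Theta:\cKb(\sB)\longrightarrow\bDM^{\op},
\]
compatible with tensor products. By construction $\Theta B=M$ as tensor functors on $\cS^{\op}$, and the natural map $\cZ(s)\to\map(M(s),\Z)$ induced by $\Theta$ is (\ref{EqForget}).

\subsection{Generators and relations}

For $(X,f)\in\cL(F)$ put
\[
\varphi_f(x)=\min\{\codim_{X'}x'\ :\ f(x')=x\}.
\]
A smooth section of $f$ is an open immersion, so $\varphi_f(x)\leq\codim_Xx$. By definition $\cZ(X,\varphi_f,n)=\cZ^n(X)_f$. We have
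\begin{equation}\label{EqPhi}
\varphi_f\,p\leq\varphi_g\quad\text{for }p:(Y,g)\to(X,f),\qquad\quad
\varphi_f\,\pr_1+\varphi_g\,\pr_2\leq\varphi_{f\times g}.
\end{equation}
The first inequality holds because $\codim q(y')\leq\codim y'$ for a flat map $q$. The second is the bound for codimensions in a product used above.

Let $\Cb(\sB)$ be the DG category of bounded complexes over $\sB$.

\begin{proposition}\label{PropPhi}
There is a DG tensor functor $\Phi:\cA_5\to\Cb(\sB)$ with
\[
\Phi(\e)=R,\qquad\Phi(\Z_X(n)_f)=\bigoplus_{C\in\pi_0(X)}B(C,\varphi_f|_C,n)[-2n],\qquad\Phi([\alpha])=\alpha,
\]
which sends the morphisms \textup{(ii)} and \textup{(iii)} of step 3 to zero.
\end{proposition}

\begin{proof}
The middle formula takes disjoint unions to direct sums. By (\ref{EqPhi}) it is contravariant in $(X,f)$, and the inclusion of each component of $X\times Y$ in a product of components defines an external product. This product is natural, associative and commutative, since morphisms of $\cS$ are determined by the underlying maps of schemes and all shifts are even. This defines $\Phi$ on $\cA_2$, and hence on its coproduct with $\mathbb{E}$.

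By (\ref{EqHomB}), the complex of morphisms from $\Phi(\e^{\otimes k})=R$ to $\Phi(\Z_X(n)_f)$ is the group $\cZ^n(X)_f$ placed in degree $2n$. So we may put $\Phi([\alpha])=\alpha$. The differentials listed in (ii) then go to zero, by the sentence following (\ref{EqHomB}). The morphisms $u$ in (iii) go to zero because their degree is not $2n$. All the remaining generators may therefore be sent to zero.
\end{proof}

Taking total complexes, we obtain triangulated tensor functors
\[
\Psi:\Kb_\mot(F)\xrightarrow{\Phi}\Kb(\sB)\xrightarrow{\Theta}DM_{gm}(F)^{\op}.
\]
Since $\Theta B=M$, we have $\Psi(\Z_X(n)_f)=M(X)(-n)$ and $\Psi(p^*)=M(p)(-n)$, and $\Psi(\boxtimes)$ is a twist of the canonical isomorphism $M(X\times Y)\simeq M(X)\otimes M(Y)$. Since $\Theta$ is an exact functor of $\infty$-categories, these identifications pass to cones. Thus $\Psi(\Z_{X,W}(n)_f)=M_W(X)(-n)$, compatibly with $p^*$ and $\boxtimes$. Moreover
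\begin{equation}\label{EqSupp}
\Theta\Phi([\alpha]_W)=\cl(\alpha)\in H_W(X,n)
\end{equation}
whenever $W$ is admissible for $s=(X,\varphi_f,n)$. Indeed, for $U=X\setminus W$ the class $\Phi([\alpha]_W)$ is the element $\alpha$ of $\ker(\cZ(s)\to\cZ(s|_U))$. It is therefore the image of $\cl(\alpha)$ under the first of the maps
\[
\fib\big(H_W(X,n)\to H_\emptyset(U,n)\big)\to\fib\big(R(s)\to R(s|_U)\big)\to\fib\big(H(X,n)\to H(U,n)\big).
\]
The second map is induced by $\Theta$, and by (\ref{EqForget}) the composite is the identity of $H_W(X,n)$.

\begin{proposition}\label{PropPsi}
The functor $\Psi$ induces a triangulated tensor functor $\LDM(F)\to DM_{gm}(F)^{\op}$.
\end{proposition}

\begin{proof}
The target is pseudo-abelian and $\Psi(\one)=\Z$, so it suffices to show that $\Psi$ inverts the morphisms of step 4. The morphisms (e) and (f) go to identities, (c) goes to the K\"unneth isomorphism, and (b) goes to an excision isomorphism.

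In (a), the scheme $\hat X=X\times_Y\hat Y$ is a smooth divisor in the smooth scheme $\hat Y$, so $p$ is transversal to $\hat Y$. By (V1), on each component of $\hat Y$ the map $\Psi(p^*)$ is a twist and shift of $M(\hat X)\to M(\hat X\times\Aff^1)$. This is an isomorphism.

In (d), $\Psi(\rho)$ is the identity. So the image of the matrix is invertible if and only if the composite $\Psi(\lambda)\circ\Psi(\gamma^*)$, formed in $DM_{gm}(F)$, is invertible. By (\ref{EqSupp}) this composite is the isomorphism of lemma \ref{LemCl}(b), twisted by $-n$.
\end{proof}

\subsection{Comparison of motivic cohomologies}

\begin{proposition}\label{PropCoh}
For every $\Gamma\in\LDM(F)$, the map
\[
\Hom_{\LDM(F)}(\one,\Gamma)\xrightarrow{\Psi}\Hom_{DM_{gm}(F)}(\Psi(\Gamma),\Z)
\]
is bijective.
\end{proposition}

\begin{proof}
Both sides are cohomological functors of $\Gamma$. So it suffices to treat the shifts $\Gamma[j]$ of $\Gamma=\Z_X(n)[2n]$, with $X$ affine and connected. The functor $\Phi$ sends the transition maps defining $h$ to the identity of $R$. We therefore have a commutative square
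\[
\xymatrix{
\colim_Nh(\Gamma_N[j])\ar[r]\ar[d]_{\Phi}&\colim_N\Hom_{\LDM(F)}(\one,\Gamma_N[j])\ar[d]^{\Psi}\\
\colim_N\Hom_{\Kb(\sB)}(R,\Phi(\Gamma_N[j]))\ar[r]^{\Theta}&\colim_N\Hom_{DM_{gm}(F)}(\Psi(\Gamma_N[j]),\Z).}
\]
The right arrow is the map in question, because $\Gamma\simeq\Gamma_N$ in $\LDM(F)$ for even $N$. The top arrow is bijective by (L2).

By (L1) and (\ref{EqHomB}), the transformation $h\to\Hom_{\Kb(\sB)}(R,\Phi(-))$ is bijective on all shifts of the objects $\Z_Y(n)_g$. Each $\Gamma_N$ is an iterated cone of such objects, so the left arrow is bijective by the five lemma.

Finally, put $s_p=(X\times\Delta^p,\varphi_{\id\times\delta^p},n)$. Then $\Phi(\Gamma_N)$ is the complex $B(s_N)\to\dots\to B(s_0)$. By appendix \ref{AppKb}, the bottom arrow is $\pi_{-j}$ of the geometric realization of the maps (\ref{EqForget}) for the $s_p$. It is bijective by lemma \ref{LemSym}.
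\end{proof}

\section{Comparison of triangulated categories}\label{SecCom}

From now on $A=\Z$ if $\mathrm{char}(F)=0$ and $A=\Q$ otherwise.

\begin{proposition}\label{PropAnti}
The functor $\Psi$ induces triangulated tensor equivalences
\[
\LDM(F,A)\to DM_{gm}(F,A)^{\op},\qquad\LDM(F)^{\pr}\to\big(DM_{gm}(F)^{\pr}\big)^{\op}.
\]
\end{proposition}

\begin{proof}
Proposition \ref{PropCoh} remains true after tensoring with $A$ and passing to direct summands. Let $\Gamma=\Z_X(n)$ with $X$ smooth projective. By (L4) it has a dual $\Gamma^*$, and the tensor functor $\Psi$ respects the identification
\[
\Hom(\Gamma,\Gamma')=\Hom(\one,\Gamma^*\otimes\Gamma').
\]
So $\Psi$ is bijective on $\Hom(\Gamma,\Gamma')$ for every $\Gamma'$. The objects $\Gamma$ with this property form a thick subcategory. Hence the second functor is fully faithful, and by lemma \ref{LemGen} so is the first. Their sources are pseudo-abelian, so their essential images are thick. These images contain the generators $M(X)(n)=\Psi(\Z_X(-n))$ of the respective targets.
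\end{proof}

\begin{theorem}\label{Main}
There is a square of triangulated tensor functors, commutative up to isomorphism,
\[
\xymatrix{
\LDM(F)^{\pr}\ar[r]^{\Upsilon}\ar[d]&DM_{gm}(F)^{\pr}\ar[d]\\
\LDM(F,A)\ar[r]^{\Upsilon}&DM_{gm}(F,A),}
\]
in which the vertical functors are the canonical ones and the horizontal functors are equivalences. For $X\in\Sm_F$ and $n\in\Z$ one has $\Upsilon(\Z_X(n))\simeq M(X)^*(n)$ in $DM_{gm}(F,A)$.
\end{theorem}

\begin{proof}
By (L4), lemma \ref{LemGen} and proposition \ref{PropAnti}, each category on the right is generated as a thick subcategory by dualizable objects whose duals it contains. In $\bDM$, and likewise in its $A$-linear version, the dualizable objects form a thick subcategory on which $(-)^*=\underline{\Hom}(-,\Z)$ is an exact tensor anti-equivalence. So both categories on the right are rigid, and $(-)^*$ is a triangulated tensor anti-equivalence of each.

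Put $\Upsilon(\Gamma)=\Psi(\Gamma)^*$ in both rows. These functors are equivalences by proposition \ref{PropAnti}. The square commutes because change of coefficients preserves duals. Finally
\[
\Upsilon(\Z_X(n))=\big(M(X)(-n)\big)^*\simeq M(X)^*(n).\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis on $A$ is used only in lemma \ref{LemGen}. In characteristic $p>0$ the cover $V\to U$ in its proof may be taken of degree a power of $p$ \cite[Theorem 1.2.5]{Tem}. So the theorem also holds with $A=\Z[1/p]$.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Presheaves of spectra}\label{AppDay}

Let $\cS$ be a small tensor category. The $\infty$-category $\cP(\cS)$ of presheaves of spectra on $\cS$ carries the Day tensor product. This product preserves colimits in each variable and makes $y(s)=\Sigma^\infty_+\Hom_\cS(-,s)$ a tensor functor.

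Let $\mathcal{D}$ be a presentable stable $\infty$-category with a tensor product which preserves colimits in each variable. Restriction along $y$ is an equivalence from the $\infty$-category of colimit preserving functors $\cP(\cS)\to\mathcal{D}$ to that of functors $\cS\to\mathcal{D}$, and likewise for tensor functors \cite[\S\S4.8.1--4.8.2]{HA}. The extension $u_!$ of a tensor functor $u$ has the lax tensor right adjoint $N\mapsto\map(u(-),N)$, and the adjunction passes to commutative algebras \cite[\S7.3.2]{HA}. In particular $\map(u(-),1_{\mathcal{D}})$ is a commutative algebra, whose product is the tensor product of morphisms. For a tensor functor $\pi:\cS^+\to\cS$ and $u=y\pi$, the two adjoints are the left Kan extension $\pi_!$ and the restriction $\pi^*$.

The modules over a commutative algebra form a tensor $\infty$-category, and extension of scalars is a tensor functor \cite[\S\S4.5.2--4.5.3]{HA}.

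\subsection{Bounded complexes}\label{AppKb}

Let $\sB$ be a small additive category. Inverting the homotopy equivalences of bounded complexes gives a stable $\infty$-category $\cKb(\sB)$, whose homotopy category is the usual $\Kb(\sB)$. For every stable $\infty$-category $\mathcal{C}$, restriction is an equivalence from exact functors $\cKb(\sB)\to\mathcal{C}$ to additive functors $\sB\to\mathcal{C}$ \cite[\S7.4]{BCKW}. Applying this to one variable at a time gives the same statement for functors of several variables.

Suppose that $\sB$ and $\mathcal{C}$ have tensor products, respectively additive and exact in each variable, and that $\Theta:\sB\to\mathcal{C}$ is an additive tensor functor. Then the equivalence $\Theta(b)\otimes\Theta(b')\simeq\Theta(b\otimes b')$ extends uniquely to complexes. The associativity, commutativity and unit diagrams commute up to homotopy, because they do on $\sB$. So $\Theta$ induces a triangulated tensor functor on $\Kb(\sB)$; see also \cite{Aok}.

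Let $b_\bullet$ be a semi-simplicial object of $\sB$. The complex $b_N\to\dots\to b_0$, with the alternating sum of the faces as differential, is the colimit in $\cKb(\sB)$ of the part of $b_\bullet$ in degrees $\leq N$. Hence, for an exact functor $G$ from $\cKb(\sB)$ to spectra,
\[
\colim_NG(b_N\to\dots\to b_0)\simeq|G(b_\bullet)|,
\]
naturally in $G$.

\begin{thebibliography}{99}
\bibitem{Aok} K.~Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020); arXiv:1904.01384.
\bibitem{BloA} S.~Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986).
\bibitem{BloC} S.~Bloch, \emph{Algebraic cycles and the Beilinson conjectures}, Contemp. Math. 58 (1986).
\bibitem{BloB} S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994).
\bibitem{BCKW} U.~Bunke, D.-C.~Cisinski, D.~Kasprowski and C.~Winges, \emph{Controlled objects in left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.
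\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{Deg} F.~D\'eglise, \emph{Around the Gysin triangle I}, Contemp. Math. 571 (2012).
\bibitem{FS} E.~Friedlander and A.~Suslin, \emph{The spectral sequence relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).
\bibitem{HK} A.~Huber and B.~Kahn, \emph{The slice filtration and mixed Tate motives}, Compos. Math. 142 (2006).
\bibitem{Ivo} F.~Ivorra, \emph{Levine's motivic comparison theorem revisited}, J. reine angew. Math. 617 (2008); arXiv:math/0701620.
\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem{KM} I.~Kriz and J.~P.~May, \emph{Operads, algebras, modules and motives}, Ast\'erisque 233 (1995).
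\bibitem{Lev} M.~Levine, \emph{Mixed motives}, Math. Surveys Monogr. 57, Amer. Math. Soc., 1998.
\bibitem{LevC} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).
\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.
\bibitem{RO} O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008).
\bibitem{Tem} M.~Temkin, \emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. 186 (2017).
\bibitem{Voe} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.
\bibitem{VoeH} V.~Voevodsky, \emph{Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic}, Int. Math. Res. Not. 2002, no.~7.
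\bibitem{VoeC} V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., extra volume for A.~Suslin (2010).
\end{thebibliography}

\end{document}
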